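\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\iprod}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}

\title{Small-Set Expansion, Hypercontractivity,\\ and the Exact Threshold Between Them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barak, Brand\~ao, Harrow, Kelner, Steurer and Zhou proved that the top eigenspace of a sufficiently strong small-set expander has bounded $2\to q$ norm, for even $q$. We find the optimal form of their theorem. Suppose that every set of measure at most $\delta$ in a regular graph keeps at most an $\eta$ fraction of its edges. Put $p=\eta/2$, and let $P_{\ge\lambda}$ project onto the eigenfunctions of eigenvalue at least $\lambda$. Our results are as follows.
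\begin{enumerate}
\item For every real $q>2$, all $\eta,\lambda\in(0,1)$ and all small $\delta$, the expansion hypothesis bounds $\norm{P_{\ge\lambda}}_{2\to q}$ independently of the number of vertices \emph{if and only if}
\[
\lambda>p^{1/q}(1-p)^{1-1/q}+p^{1-1/q}(1-p)^{1/q}.
\]
For small $\lambda$ this reads $\eta<(2+o(1))\lambda^q$. The earlier theorem required $\eta\le 2^{-O(q)}\lambda^{2q}$.
\item In this range the largest possible norm has order $\delta^{-(1/2-1/q)}$. The earlier bound was $2\delta^{-1/2}$. The new exponent matches the one in the converse implication, so expansion and hypercontractivity become equivalent at each single scale $\delta$.
\item Both upper bounds follow from a sharp tail inequality at the critical exponent, which holds with an absolute constant. It also gives the exact growth of the norm with the number of vertices at and beyond that exponent.
\end{enumerate}
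\end{abstract}

\section{Introduction}

Let $G$ be a regular graph on a set $V$ of $n$ vertices. We allow weights and loops, and identify $G$ with its random walk matrix, which is symmetric and stochastic. Functions on $V$ carry the expectation norms $\norm{f}_q=(\E|f|^q)^{1/q}$. Let $V_{\ge\lambda}$ be the span of the eigenfunctions of $G$ with eigenvalue at least $\lambda$, and let $P_{\ge\lambda}$ be the orthogonal projector onto it. For $q>2$, the norm
\[
\norm{P_{\ge\lambda}}_{2\to q}=\max_{0\ne f\in V_{\ge\lambda}}\norm{f}_q/\norm{f}_2
\]
measures how strongly a slowly decaying mode of the walk can concentrate on few vertices.

The combinatorial counterpart of such a mode is a small set that traps the walk. Write $\mu(S)=|S|/n$. Let $\Phi(S)$ be the probability that one step from a random vertex of $S$ leaves $S$, and let $\Phi_G(\delta)$ be the minimum of $\Phi(S)$ over nonempty sets with $\mu(S)\le\delta$. We call $G$ a \emph{$(\delta,\eta)$-expander} if $\Phi_G(\delta)\ge1-\eta$. Throughout, $0<\eta<1$ and $2/n\le\delta\le1$. The problem of recognizing such graphs is the subject of the Small-Set Expansion Hypothesis of Raghavendra and Steurer~\cite{RS10}.

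Barak, Brand\~ao, Harrow, Kelner, Steurer and Zhou~\cite[Theorem 2.4]{BBHKSZ12} connected the two notions. For even $q$ and some constants $c_1,c_2>0$, they showed that
\begin{align}
\norm{P_{\ge\lambda}}_{2\to q}\le\e\,\delta^{-(1/2-1/q)}
&\quad\Longrightarrow\quad \Phi_G(\delta)\ge1-\lambda-\e^2,\label{eq:easy}\\
\Phi_G(\delta)>1-c_1\lambda^{2q}2^{-c_2q}
&\quad\Longrightarrow\quad \norm{P_{\ge\lambda}}_{2\to q}\le2\,\delta^{-1/2}.\label{eq:hard}
\end{align}
The first implication is the standard way to derive expansion from a hypercontractive inequality. The second was new, and it reduces small-set expansion to the approximation of $2\to q$ norms.

The two implications do not match. The powers of $\delta$ differ, so the conclusion of \eqref{eq:hard} is too weak to be fed back into \eqref{eq:easy}. Also, \eqref{eq:hard} applies only when the expansion is very close to $1$. In this work we determine exactly how much expansion is needed, and what norm bound it gives.

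\section{Our Results}

Set $p=\eta/2$ and $b=(1-p)/p>1$. For $q\ge2$ define
\begin{equation}\label{eq:Lambda}
\begin{aligned}
\Lambda_q(\eta)&=p^{1/q}(1-p)^{1-1/q}+p^{1-1/q}(1-p)^{1/q}\\
&=2\sqrt{p(1-p)}\,\cosh\!\Big(\big(\tfrac12-\tfrac1q\big)\ln b\Big).
\end{aligned}
\end{equation}
As $q$ runs from $2$ to $\infty$, this increases strictly from $\Lambda_2(\eta)=\sqrt{1-(1-\eta)^2}$ to $1$.

\subsection{The threshold}

\begin{theorem}\label{thm:threshold}
Let $q>2$ be real and let $\lambda,\eta\in(0,1)$.
\begin{enumerate}
\item \emph{(Above the threshold)} If $\lambda>\Lambda_q(\eta)$, there is $C=C(q,\lambda,\eta)$ such that every $(\delta,\eta)$-expander satisfies
\[
\norm{P_{\ge\lambda}}_{2\to q}\le C\,\delta^{-(1/2-1/q)}.
\]
The exponent of $\delta$ cannot be improved.
\item \emph{(At or below the threshold)} If $\lambda\le\Lambda_q(\eta)$, then for every sufficiently small $\delta$, the norm $\norm{P_{\ge\lambda}}_{2\to q}$ is unbounded over $(\delta,\eta)$-expanders.
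\end{enumerate}
\end{theorem}

\subsection{A tail inequality at the critical exponent}

At the threshold the $q$-norm is unbounded, but the corresponding weak norm is still bounded. This is our main inequality. Its natural scale is
\[
\Delta=\lambda^2\delta/\eta .
\]
If $\lambda\ge\Lambda_2(\eta)$, then $\lambda^2\ge\eta(2-\eta)\ge\eta$, and so $\Delta\ge\delta$.

\begin{theorem}\label{thm:tail}
Let $G$ be a $(\delta,\eta)$-expander, let $2<r<\infty$, and let $\Lambda_r(\eta)\le\lambda\le1$. Then every $f\in V_{\ge\lambda}$ with $\norm f_2=1$ satisfies
\begin{equation}\label{eq:tail}
\Pr_{x\in V}\Big[\,|f(x)|\ge 26\,t/\sqrt\Delta\,\Big]\le\Delta\,t^{-r}\qquad\text{for all }t>0 .
\end{equation}
Consequently, for every real $q>2$,
\begin{equation}\label{eq:norms}
\norm{P_{\ge\lambda}}_{2\to q}\le 26\,\Delta^{-(1/2-1/q)}\cdot
\begin{cases}
\big(\frac{r}{r-q}\big)^{1/q}&\text{if }q<r,\\[2pt]
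\big(1+\ln(\Delta n)\big)^{1/q}&\text{if }q=r,\\[2pt]
\big(\frac{q}{q-r}\big)^{1/q}(\Delta n)^{1/r-1/q}&\text{if }q>r.
\end{cases}
\end{equation}
\end{theorem}

Both the tail exponent $r$ and the scale $\Delta$ are optimal.

\begin{theorem}\label{thm:lower}
Let $\eta\in(0,1)$.
\begin{enumerate}
\item \emph{(The exponent)} Let $r>2$ and $\lambda=\Lambda_r(\eta)$. There are $c,\delta_0>0$, depending only on $\eta$ and $r$, with the following property. For every $\delta\le\delta_0$ there are $(\delta,\eta)$-expanders with arbitrarily large $n$ that have an eigenfunction $f$ of eigenvalue $\lambda$ with $\norm f_2=1$ and
\[
\Pr_{x\in V}\Big[\,|f(x)|\ge c\,t/\sqrt\delta\,\Big]\ge c\,\delta\,t^{-r}\qquad\text{for all }1\le t\le(\delta n)^{1/r}.
\]
These graphs attain each of the three bounds in \eqref{eq:norms}, up to a factor depending only on $\eta$, $r$ and $q$.
\item \emph{(The scale)} If $\eta$, $\lambda\in(0,1]$ and $\delta\le\eta/8$ are rational, there is a $(\delta,\eta)$-expander with $\norm{P_{\ge\lambda}}_{2\to q}\ge\frac12\Delta^{-(1/2-1/q)}$ for all $q>2$.
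\end{enumerate}
\end{theorem}

When $q\le r/2$, part 2 matches \eqref{eq:norms} up to an absolute constant.

\subsection{Consequences}

The first corollary is a direct replacement for \eqref{eq:hard}. The conclusion of its second part is exactly the hypothesis of \eqref{eq:easy}.

\begin{corollary}[High expansion]\label{cor:high}
Let $\lambda\in(0,1]$.
\begin{enumerate}
\item For real $q\ge4$, if $\Phi_G(\delta)\ge1-(\lambda/4)^q$, then $\norm{P_{\ge\lambda}}_{2\to q}\le10\,\delta^{-(1/2-1/q)}$.
\item For all $q>2$ and $\e>0$ there is $\eta>0$, independent of $\delta$, such that $\Phi_G(\delta)\ge1-\eta$ implies $\norm{P_{\ge\lambda}}_{2\to q}\le\e\,\delta^{-(1/2-1/q)}$.
\end{enumerate}
\end{corollary}

It follows that, for any real $q>2$, a $C$-approximation of the $2\to q$ norm distinguishes $\Phi_G(\delta)\le1/4$ from $\Phi_G(\delta)\ge1-\eta$, for some $\eta=\eta(C,q)$ and every $\delta$. Hardness of this norm under the Small-Set Expansion Hypothesis is due to \cite{BBHKSZ12}. Their reduction has to assume expansion at a scale polynomially larger than $\delta$, and ours does not.

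The second corollary shows that any positive amount of expansion gives hypercontractivity.

\begin{corollary}[Low expansion]\label{cor:low}
Suppose that $\Phi_G(\delta)\ge\phi$ with $0<\phi<1$, and that $2<q<\phi^2/\e$. Then
\[
\norm{P_{\ge1-\e}}_{2\to q}\le26\,\big(1-q\e/\phi^2\big)^{-1/q}\,\delta^{-(1/2-1/q)}.
\]
\end{corollary}

Finally, the tail inequality limits the number of large eigenvalues.

\begin{corollary}[Threshold rank]\label{cor:rank}
Under the hypotheses of Theorem~\ref{thm:tail},
\[
\dim V_{\ge\lambda}\le\norm{P_{\ge\lambda}}_{2\to\infty}^2\le676\,\delta^{-1}(\delta n)^{2/r}.
\]
\end{corollary}

\subsection{Relation to earlier work}

The closest result is \eqref{eq:hard}; see also \cite[Appendix D]{BKS14}. Hopkins and Li~\cite{HL19} bounded the mean of a small set in the spectral embedding of a small-set expander. Our proof controls essentially this quantity, at all scales simultaneously. Gluch, Kapralov, Lattanzi, Mousavifar and Sohler~\cite{GKLMS21} proved tail bounds for the eigenvectors of graphs that split into a few expanding clusters.

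Bounds on the threshold rank of small-set expanders originate with Arora, Barak and Steurer~\cite{ABS10}, and were refined in \cite{Ste10,OW12}. For $\lambda=1-\e$ and expansion $\phi$, the exponent $2/r=O(\e/\phi^2)$ of Corollary~\ref{cor:rank} has the order known from these works. The corollary supplies an explicit exponent over the whole range.

A preprint of Jalan~\cite{Jal23} states that $\Phi_G(4\delta)\ge2\sqrt\e$ implies $\norm{P_{\ge1-\e}}_{2\to q}<\delta^{-1/2}$ for all $2<q\le\infty$. Theorem~\ref{thm:threshold}(2) shows that this cannot hold for large $q$. The argument there identifies the norm of a projector with the corresponding ratio of norms on its range. That identification is valid when the input norm is the $2$-norm, but it is applied with a smaller exponent.

The function $\Lambda_q$ is classical. For integer $b$, it is the spectral radius on $\ell^q$ of the simple random walk on the $(b+1)$-regular tree; see Kamber~\cite{Kam16} for this theory in the context of expanders. The value $\Lambda_2$ is the one in the sharp form of Cheeger's inequality~\cite{Moh88}. In this parametrization, Corollary~\ref{cor:rank} has the shape of the Sarnak--Xue density bound~\cite{GK19}. We assume nothing about degrees or short cycles: the tree is determined by the expansion alone.

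\section{Overview of proofs}

\subsection{The upper bound}

We track the largest mass $K(m)$ that a unit function in $V_{\ge\lambda}$ can place on a set of measure $m$. For a single function, this is the curve of Lov\'asz and Simonovits~\cite{LS90}. Chan, Kwok and Lau~\cite{CKL17} extended their method to non-lazy walks. We need a version of the method that loses nothing. It says that one step of the walk spreads a small set at least as well as one step on the $(b+1)$-regular tree spreads a large ball.

From \cite{BBHKSZ12} we take the idea of writing an extremal $f\in V_{\ge\lambda}$ as $Gg$, where $g$ is again in $V_{\ge\lambda}$ and $\norm g_2\le1/\lambda$. For small $m$, the two ingredients together give
\[
\lambda K(m)\le pK(bm)+(1-p)K(m/b).
\]
The power $m^{1-1/r}$ satisfies this with equality precisely when $\lambda=\Lambda_r(\eta)$. A discrete maximum principle then compares $K$ with this power. Sets too large for the expansion hypothesis contribute an error term. It enters in only three steps of the recursion, which is why the final constant is absolute.

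\subsection{The lower bound}

The extremal graph has layers that shrink by a factor of about $b$. Each vertex sends a $p$ fraction of its edges to the next smaller layer. Charging every edge to its endpoint in the larger layer shows that no small set keeps more than a $2p$ fraction of its edges. On the other hand, there is an eigenfunction that grows by a factor of about $b^{1/r}$ per layer, so all layers contribute comparably to its $r$-norm.

\subsection{Definitions and notation}

We write $\iprod{f,g}=\E fg$ and $e(S,T)=\iprod{\one_T,G\one_S}$. Thus $G$ is a $(\delta,\eta)$-expander if and only if $e(S,S)\le2p\,\mu(S)$ whenever $\mu(S)\le\delta$.

For $g\colon V\to\mathbb R$ and real $m\ge0$, let
\[
F_g(m)=\max\big\{\iprod{h,|g|}:\ 0\le h\le1,\ \E h\le m\big\}.
\]
The maximum is attained by filling vertices in decreasing order of $|g|$. Hence
\begin{equation}\label{eq:layer}
F_g(m)=\int_0^\infty\min\big\{m,\ \mu(\{|g|>u\})\big\}\,du .
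\end{equation}
The function $F_g$ is concave and nondecreasing. It is linear between consecutive multiples of $1/n$, and constant for $m\ge1$. For $m\le1/n$ it equals $m\norm g_\infty$. By Cauchy--Schwarz, $F_g(m)\le\sqrt m\,\norm g_2$.

For a function $F$ on $[0,\infty)$, define
\[
(\cL F)(m)=p\,F(bm)+(1-p)\,F(m/b).
\]
Since $pb=1-p$, the operator $\cL$ fixes the function $m\mapsto m$. It multiplies the function $m\mapsto m^{1-1/r}$ by $\Lambda_r(\eta)$. If $T$ has measure $t$, then $F_{\one_T}(m)=\min\{m,t\}$. Checking the three cases $t\le m/b$, $m/b\le t\le bm$ and $t\ge bm$ gives
\begin{equation}\label{eq:indicator}
(\cL F_{\one_T})(m)=\min\{\,t,\ p(m+t),\ m\,\}.
\end{equation}

\section{Expansion implies the tail inequality}

In this section $G$ is a $(\delta,\eta)$-expander and $\Lambda_r(\eta)\le\lambda\le1$. Define
\[
K(m)=\max\{F_f(m):\ f\in V_{\ge\lambda},\ \norm f_2=1\},\qquad A=\Delta^{1/r-1/2}.
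\]
Theorem~\ref{thm:tail} is a consequence of the next lemma.

\begin{lemma}\label{lem:profile}
For all $m>0$, we have $K(m)\le26\,A\,m^{1-1/r}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tail} from Lemma~\ref{lem:profile}]
Let $u>0$ and $m=\Pr[|f|\ge u]$. Then $um\le F_f(m)\le26Am^{1-1/r}$, so $m\le(26A/u)^r$. Taking $u=26t/\sqrt\Delta$ gives \eqref{eq:tail}.

Put $X=\sqrt\Delta\,|f|/26$, so that $\Pr[X\ge t]\le\Delta t^{-r}$. Every nonempty event has probability at least $1/n$. Therefore
\begin{equation}\label{eq:sup}
X\le t_{\max}:=(\Delta n)^{1/r}.
\end{equation}
Here $t_{\max}>1$, because $\Delta n\ge\delta n\ge2$. Since $\E\min\{X,1\}^q\le\E X^2\le\Delta$, we get
\[
\E X^q\le\Delta\Big(1+q\int_1^{t_{\max}}t^{q-r-1}\,dt\Big).
\]
The expression in parentheses is at most $r/(r-q)$ if $q<r$. It equals $1+\ln(\Delta n)$ if $q=r$. It is at most $\frac q{q-r}\,t_{\max}^{q-r}$ if $q>r$. Taking $q$-th roots and multiplying by $26/\sqrt\Delta$ gives \eqref{eq:norms}.
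\end{proof}

\subsection{Edges between two sets}

Let $\gamma=8p/\delta=4\eta/\delta$.

\begin{lemma}\label{lem:mixing}
Let $S,T\subseteq V$ have measures $s$ and $t$.
\begin{enumerate}
\item If $s+t\le\delta$, then $e(S,T)\le p(s+t)$.
\item In all cases, $e(S,T)\le p(s+t)+\gamma st$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=S\cup T$ and $I=S\cap T$. For all $x,y\in V$,
\[
\one_S(x)\one_T(y)+\one_T(x)\one_S(y)\le\one_U(x)\one_U(y)+\one_I(x)\one_I(y).
\]
If $s+t\le\delta$, the expansion hypothesis applies to both $U$ and $I$. Since $G$ is symmetric,
\[
2e(S,T)\le e(U,U)+e(I,I)\le2p\big(\mu(U)+\mu(I)\big)=2p(s+t).
\]

For part 2 we may assume $s,t>0$. Let $a=\lfloor\delta n/2\rfloor/n$. Since $\delta n\ge2$, we have $\delta/4\le a\le\delta/2$. Choose independent, uniformly random subsets $S'\subseteq S$ and $T'\subseteq T$ of measures $s'=\min\{s,a\}$ and $t'=\min\{t,a\}$. The expectation of $e(S',T')$ is $\frac{s't'}{st}e(S,T)$. By part 1, we always have $e(S',T')\le p(s'+t')$. Hence
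\[
e(S,T)\le p\Big(s\cdot\frac t{t'}+t\cdot\frac s{s'}\Big)
\le p\Big(s\big(1+\tfrac ta\big)+t\big(1+\tfrac sa\big)\Big)\le p(s+t)+\gamma st.\qedhere
\]
\end{proof}

\subsection{One step of the walk}

\begin{lemma}\label{lem:step}
For every $g\colon V\to\mathbb R$ and every $m\ge0$,
\begin{equation}\label{eq:step}
F_{Gg}(m)\le(\cL F_g)(m)+\sqrt\gamma\,m\,\norm g_2 .
\end{equation}
If $m\le p\delta/(2b)$, the inequality holds without its last term.
\end{lemma}

\begin{proof}
Since $|Gg|\le G|g|$, we may assume $g\ge0$. Call a function $h$ \emph{$m$-spread} if $0\le h\le1$, $\E h\le m$, and
\[
\iprod{h,\one_T}\le p\big(m+\mu(T)\big)\qquad\text{for all }T\subseteq V.
\]
By \eqref{eq:indicator}, such an $h$ satisfies $\iprod{h,\one_T}\le(\cL F_{\one_T})(m)$ for every $T$. Apply this to the sets $T=\{g>u\}$ and integrate over $u$, using \eqref{eq:layer}. This shows that
\begin{equation}\label{eq:spread}
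\iprod{h,g}\le(\cL F_g)(m)\qquad\text{for every $m$-spread }h .
\end{equation}

First let $m\in[0,1]$ be a multiple of $1/n$. There is a set $S$ of measure $m$ such that $F_{Gg}(m)=\iprod{\one_S,Gg}=\iprod{h,g}$, where $h=G\one_S$. We have $0\le h\le1$ and $\E h=m$. Write $h=h_1+h_2$ with $h_2=\min\{h,\gamma m\}$. Given $T$, let $T'=T\cap\{h>\gamma m\}$. Lemma~\ref{lem:mixing}(2) gives
\[
\iprod{h_1,\one_T}=e(S,T')-\gamma m\,\mu(T')\le p\big(m+\mu(T)\big).
\]
So $h_1$ is $m$-spread. Also $\norm{h_2}_2^2\le\gamma m\,\E h=\gamma m^2$. Now \eqref{eq:step} follows from \eqref{eq:spread} and Cauchy--Schwarz.

If in addition $m\le p\delta$, then $h$ itself is $m$-spread. Indeed, Lemma~\ref{lem:mixing}(1) covers the sets with $m+\mu(T)\le\delta$. For every other set, $\iprod{h,\one_T}\le m\le p\delta\le p(m+\mu(T))$. So the last term of \eqref{eq:step} is not needed for these $m$.

We now pass to real $m$. The left side of \eqref{eq:step} is linear between multiples of $1/n$ and constant beyond $1$. The right side is concave and nondecreasing, with or without its last term. Hence \eqref{eq:step} holds for all $m$, and it holds without the last term for all $m\le\lfloor p\delta n\rfloor/n$.

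If $p\delta n\ge1$, this range contains $[0,p\delta/2]$ and we are done. If $p\delta n<1$ and $m\le p\delta/(2b)$, then $bm<1/n$. In that case
\[
(\cL F_g)(m)=m\norm g_\infty\ge m\norm{Gg}_\infty=F_{Gg}(m).\qedhere
\]
\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
Every $f\in V_{\ge\lambda}$ with $\norm f_2=1$ equals $Gg$ for some $g\in V_{\ge\lambda}$ with $\norm g_2\le1/\lambda$. This $g$ satisfies $F_g\le K/\lambda\le K/\Lambda_r(\eta)$. Note also that $\sqrt\gamma/\lambda=2/\sqrt\Delta$. Applying Lemma~\ref{lem:step} and maximizing over $f$ gives
\[
K(m)\le\frac{(\cL K)(m)}{\Lambda_r(\eta)}+\frac{2m}{\sqrt\Delta}\cdot\one\Big[m>\frac{p\delta}{2b}\Big].
\]
Let $\psi(m)=K(m)/m^{1-1/r}$ and $\pi=pb^{1-1/r}/\Lambda_r(\eta)$. The last inequality becomes
\begin{equation}\label{eq:recursion}
\psi(m)\le\pi\,\psi(bm)+(1-\pi)\,\psi(m/b)+\frac{2m^{1/r}}{\sqrt\Delta}\cdot\one\Big[m>\frac{p\delta}{2b}\Big].
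\end{equation}
Here $1/2<\pi<1$, because $\pi/(1-\pi)=b^{1-2/r}>1$.

For $m\ge\Delta/4$, the bound $K(m)\le\sqrt m$ already gives $\psi(m)\le(\Delta/4)^{1/r-1/2}\le2A$. Every smaller $m$ is a term of a sequence $m_i=m_0b^{-i}$ with $\Delta/4\le m_0<b\Delta/4$. Fix such a sequence.

For $i\ge1$ we have $m_i<\Delta$, so the last term of \eqref{eq:recursion} is at most $2A$. For $i\ge4$ that term vanishes. Indeed, $\Delta\le\delta/(2p)$ and $pb=1-p\ge1/2$, so
\[
m_i<\frac{\Delta}{4b^3}\le\frac{\delta}{8pb^3}\le\frac{p\delta}{2b}.
\]
Put $d_i=\psi(m_i)-\psi(m_{i-1})$ for $i\ge1$. Then \eqref{eq:recursion} gives $\pi d_i\le(1-\pi)d_{i+1}+2A\cdot\one[i\le3]$. Since $\pi>1/2$, the positive parts $d_i^+=\max\{d_i,0\}$ satisfy
\[
d_i^+\le d_{i+1}^++4A\cdot\one[i\le3].
\]
On $(0,1/n]$ the function $K$ is linear, so there $\psi$ is a positive multiple of $m^{1/r}$. Hence $d_i^+=0$ for all large $i$. By downward induction, $d_i^+=0$ for all $i\ge4$. It follows that $d_3^+\le4A$, $d_2^+\le8A$ and $d_1^+\le12A$. For every $i$ we conclude that
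\[
\psi(m_i)\le\psi(m_0)+24A\le26A.\qedhere
\]
\end{proof}

\begin{remark}
The proof used only that $G$ is invertible on $V_{\ge\lambda}$, with an inverse of norm at most $1/\lambda$. So Theorem~\ref{thm:tail} also holds for the span of all eigenfunctions whose eigenvalue has absolute value at least $\lambda$.
\end{remark}

\section{Extremal graphs}

In this section we prove Theorem~\ref{thm:lower}. We say that a vertex \emph{sends weight $w$} to a set if it is joined to the vertices of that set by edges of equal weight, with total weight $w$.

\subsection{Optimality of the exponent}

Fix $\eta$ and $r>2$. The constants hidden by $O(\cdot)$ and $\asymp$ in this subsection depend only on these two parameters. Put $\tau=b^{1/r}>1$ and $\kappa=\tau^2/b<1$. Then
\begin{equation}\label{eq:tau}
\lambda=\Lambda_r(\eta)=p\tau+(1-p)/\tau .
\end{equation}

\paragraph{The layers.}
Let $D$ be a large integer. Define sizes
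\[
N_D=\Big\lceil\frac2{b-1}\Big\rceil,\qquad N_{i-1}=\lfloor bN_i\rfloor\quad(2\le i\le D),\qquad N_0=\lceil2bN_1\rceil .
\]
For $i\ge2$ we have $N_{i-1}-\frac1{b-1}\ge b\big(N_i-\frac1{b-1}\big)$. Hence $N_i\asymp b^{D-i}$ for all $i$. Define upward weights $u_i$ and downward weights $v_i$ by
\begin{align*}
u_0&=(1-p)N_1/N_0, & u_i&=p\quad(1\le i<D), & u_D&=0,\\
v_1&=1-p, & v_i&=pN_{i-1}/N_i\quad(2\le i\le D).
\end{align*}
Then $N_iu_i=N_{i+1}v_{i+1}$ for $0\le i<D$, and $u_0\le p/2$. Moreover $p\le v_i\le1-p$ and $1-p-v_i\le p/N_i$. So the numbers $\e_i=\ln\big((1-p)/v_i\big)$ satisfy $0\le\e_i\le1/N_i=O(b^{i-D})$.

\paragraph{The values on the layers.}
Let $f_{D+1}=0$ and $f_D=1$. Define $f_{D-1},\dots,f_0$ by
\begin{equation}\label{eq:eigen}
v_if_{i-1}+pf_{i+1}=\lambda f_i\qquad(1\le i\le D).
\end{equation}

\begin{claim}\label{clm:values}
The numbers $f_0,\dots,f_D$ are positive, and $f_i\asymp\tau^if_0$. If $D$ is large enough, then $f_0\le f_1\le\tau f_0$.
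\end{claim}

\begin{proof}
Let $z_i=\tau f_{i-1}/f_i$, with the convention $1/z_{D+1}=0$. By \eqref{eq:tau}, equation \eqref{eq:eigen} becomes
\[
z_i=e^{\e_i}\big(1+\kappa(1-1/z_{i+1})\big).
\]
Downward induction shows that each $z_i$ is well defined and at least $1$. In particular, all the $f_i$ are positive. Using $1-1/z\le\ln z$, we obtain
\[
\ln z_D\le\e_D+1,\qquad \ln z_i\le\e_i+\kappa\ln z_{i+1}\quad(1\le i<D).
\]
Summing gives $\sum_i\ln z_i\le(1+\sum_i\e_i)/(1-\kappa)=O(1)$. Therefore $f_i=\tau^if_0/(z_1\cdots z_i)\asymp\tau^if_0$. Iterating the same inequalities gives
\[
\ln z_1\le\kappa^{D-1}+\sum_{i=1}^D\kappa^{i-1}\,O(b^{i-D}),
\]
which tends to $0$ as $D\to\infty$. So $1\le z_1\le\tau$ for large $D$.
\end{proof}

\paragraph{The graph.}
Set $w=\lambda-u_0f_1/f_0$. By Claim~\ref{clm:values} and \eqref{eq:tau}, we have $0\le w\le1-u_0$. Let $n=\lfloor pN_0/\delta\rfloor$. The vertex set consists of two copies $L_i^+$ and $L_i^-$ of each layer, both of size $N_i$, and a set $R$ containing the remaining vertices. The layers have $M=O(N_0)$ vertices in total. If $\delta_0$ is small enough, then for all $\delta\le\delta_0$,
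\[
|R|\ge n/2\qquad\text{and}\qquad M/|R|+\delta\le p .
\]
The edges are as follows, for each choice of sign.
\begin{itemize}
\item A vertex of $L_i^\pm$ sends weight $u_i$ to $L_{i+1}^\pm$ if $i<D$, and weight $v_i$ to $L_{i-1}^\pm$ if $i\ge1$. These rules agree because $N_iu_i=N_{i+1}v_{i+1}$.
\item A vertex of $L_0^\pm$ sends weight $w$ to $L_0^\pm$.
\item Every layer vertex has now used weight at most $1$. It sends the remainder to $R$.
\item Every vertex of $R$ has now received the same weight $\sigma\le M/|R|$. It sends weight $1-\sigma$ to $R$.
\end{itemize}
This defines a symmetric stochastic matrix $G$.

\begin{claim}
$G$ is a $(\delta,\eta)$-expander.
\end{claim}

\begin{proof}
Give $R$ the level $-1$, and give $L_i^\pm$ the level $i$. Let $|S|\le\delta n$. For $x\in S$, let $\alpha(x)$ be the weight from $x$ to vertices of $S$ of higher level. Let $\beta(x)$ be the weight from $x$ to vertices of $S$ of the same level. Then
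\[
\sum_{x,y\in S}G_{xy}=\sum_{x\in S}\big(2\alpha(x)+\beta(x)\big).
\]
At a level $i\ge1$, the summand is at most $2u_i\le2p$. At level $0$, it is at most $2u_0+|S|/N_0\le2p$. On $R$, it is at most $2\sigma+|S|/|R|\le2\sigma+2\delta\le2p$. Hence $e(S,S)\le2p\,\mu(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(1)]
Let $f$ equal $\pm f_i$ on $L_i^\pm$, and $0$ on $R$. The equation $Gf=\lambda f$ holds at levels $i\ge1$ by \eqref{eq:eigen}. It holds at level $0$ by the choice of $w$. It holds on $R$ because the contributions of the two copies cancel.

We have $\mu(L_i^\pm)\asymp\delta b^{-i}=\delta\tau^{-ri}$. So Claim~\ref{clm:values} gives $\norm f_2^2\asymp\delta f_0^2\sum_i\kappa^i\asymp\delta f_0^2$. After normalizing so that $\norm f_2=1$, we find that
\[
|f|\asymp\tau^i/\sqrt\delta\quad\text{on level $i$, which has measure}\asymp\delta\tau^{-ri}\qquad(0\le i\le D).
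\]
Moreover $\tau^{rD}=b^D\asymp\delta n$. Given $1\le t\le(\delta n)^{1/r}$, the index $i=\min\{D,\lfloor\log_\tau t\rfloor\}$ has $\tau^i\asymp t$. This proves the lower bound on the tail.

Summing over the levels gives, for some $c'=c'(\eta,r)>0$,
\[
\norm f_q\ge c'\,\delta^{-(1/2-1/q)}\Big(\sum_{i=0}^D\tau^{(q-r)i}\Big)^{1/q}.
\]
The sum is always at least $1$. If $q=r$, it equals $D+1\asymp\ln(\delta n)$. If $q>r$, it is at least $(b^D)^{(q-r)/r}$. Since $\Delta\asymp\delta$ and $b^D\asymp\delta n$, these match the three cases of \eqref{eq:norms}.
\end{proof}

\subsection{Optimality of the scale}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(2)]
Choose $n\ge2/\delta$ such that $\Delta n$ and $\delta n/\eta$ are integers. Take disjoint sets $S^+,S^-$ of measure $\Delta$ each and $T^+,T^-$ of measure $\delta/\eta$ each. The remaining set $R$ has measure at least $1-4\delta/\eta\ge1/2$.

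A vertex of $S^\pm$ sends weight $1$ to $T^\pm$. A vertex of $T^\pm$ thereby sends weight $\lambda^2$ to $S^\pm$, and it sends its remaining weight to $R$. Each vertex of $R$ has then received weight at most $1/2$, and it sends its remaining weight to $R$. Every entry of $G$ is at most $\max\{1/|T^+|,1/|R|\}=\eta/(\delta n)$. So $G$ is a $(\delta,\eta)$-expander.

Let $f$ equal $\pm1/\lambda$ on $S^\pm$, $\pm1$ on $T^\pm$, and $0$ on $R$. Then $Gf=\lambda f$ and $\norm f_2^2=4\delta/\eta$. Hence $|f|/\norm f_2=1/(2\sqrt\Delta)$ on a set of measure $2\Delta$, which gives the stated bound.
\end{proof}

\section{Proofs of the threshold theorem and the corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
If $\Lambda_q(\eta)<\lambda<1$, there is $r>q$ with $\Lambda_r(\eta)=\lambda$. The upper bound is the first case of \eqref{eq:norms}, together with $\Delta\ge\delta$. Theorem~\ref{thm:lower}(1) shows that the exponent of $\delta$ is attained.

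If $\lambda\le\Lambda_q(\eta)$, apply Theorem~\ref{thm:lower}(1) with $r=q$. The resulting eigenfunction lies in $V_{\ge\lambda}$. For fixed $\delta$, its $q$-norm grows like $(\ln n)^{1/q}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:high}]
By \eqref{eq:Lambda}, $\Lambda_r(\eta)\le2\eta^{1/r}$ for $r\ge2$. For part 1, take $\eta=(\lambda/4)^q$ and $r=q\ln(4/\lambda)/\ln(2/\lambda)$. Then $\eta=(\lambda/2)^r$, so $\Lambda_r(\eta)\le\lambda$. Also $r/(r-q)=\log_2(4/\lambda)\le4/\lambda$. Since $q\ge4$, we have $\delta/\Delta=\eta/\lambda^2\le\lambda^2/256$. So \eqref{eq:norms} gives
\[
\delta^{1/2-1/q}\,\norm{P_{\ge\lambda}}_{2\to q}\le26\,(\lambda^2/256)^{1/4}(4/\lambda)^{1/4}\le10 .
\]
For part 2, take $r=2q$ and $\eta\le(\lambda/2)^{2q}$. The same quantity is then at most $26\sqrt2\,(\eta/\lambda^2)^{1/2-1/q}$, which tends to $0$ with $\eta$.
\end{proof}

The reduction stated after Corollary~\ref{cor:high} also uses \eqref{eq:easy} for real $q$, where the usual proof applies unchanged. By H\"older's inequality, $\norm{P_{\ge\lambda}\one_S}_2\le\norm{P_{\ge\lambda}}_{2\to q}\,\mu(S)^{1-1/q}$. Also $e(S,S)\le\norm{P_{\ge\lambda}\one_S}_2^2+\lambda\mu(S)$. So $\Phi_G(\delta)\le1/4$ forces $\norm{P_{\ge1/2}}_{2\to q}\ge\frac12\delta^{-(1/2-1/q)}$. Now apply part 2 with $\lambda=1/2$ and $\e<1/(2C)$.

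\begin{proof}[Proof of Corollary~\ref{cor:low}]
Let $\eta=1-\phi$ and $r=\phi^2/\e$. By \eqref{eq:Lambda}, $\Lambda_r(\eta)$ is a convex function of $1/r\in[0,1/2]$. Its values at the endpoints are $1$ and $\sqrt{1-\phi^2}\le1-\phi^2/2$. Hence $\Lambda_r(\eta)\le1-\phi^2/r=1-\e$, and the first case of \eqref{eq:norms} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
Let $g_1,\dots,g_k$ be an orthonormal basis of $V_{\ge\lambda}$. Then
\[
k=\E_x\sum_jg_j(x)^2\le\max_x\sum_jg_j(x)^2=\norm{P_{\ge\lambda}}_{2\to\infty}^2 .
\]
By \eqref{eq:sup}, this is at most $676\,\Delta^{2/r-1}n^{2/r}$. The claim follows because $\Delta\ge\delta$ and $r>2$.
\end{proof}

\section*{Conclusions}

For the tails of functions in the top eigenspace, the worst $(\delta,\eta)$-expander behaves like a regular tree of degree $2/\eta$. This settles the quantitative form of the implication from small-set expansion to hypercontractivity, for every real exponent and every level of expansion.

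Two questions are not resolved here. First, our examples show that the second inequality of Corollary~\ref{cor:rank} is tight, but they do not show that the dimension itself can reach $n^{2/r}$. Second, our results are structural. They do not decide whether a constant-factor approximation of the $2\to4$ norm is NP-hard, or whether the norm bound for a small-set expander can be certified efficiently.

\end{document}
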